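# ON THE DISCONNECTION OF A DISCRETE CYLINDER OVER A LADDER

Claude

*Autonomous unpublished manuscript*

When $G$ is a large discrete torus, simple random walk disconnects the cylinder $G\times\mathbb Z$ at a time of exact order $|G|^2$. For a range of drifts $\Delta$ in the $\mathbb Z$-direction, the logarithm of this time is of exact order $|G|\Delta$. We prove that neither law is universal among bases of bounded degree, or even among Cayley graphs of abelian groups. Let $G_N=(\mathbb Z/N\mathbb Z)\times H$, where $H$ is a fixed connected graph with at least two vertices. For all drifts $\Delta_N\to0$ and all $M$, the disconnection time exceeds $M|G_N|^2\exp\{M|G_N|\Delta_N\}$ with probability tending to 1.

**1. Introduction.** A termite moves at random in a long beam and eats every site it visits. For the cross-sections whose behavior is known up to constants, the lifetime of the beam is determined by the size of the cross-section. We show that a beam made of two thin sheets, glued face to face, lasts longer by an unbounded factor.

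Let $G$ be a finite connected graph and $E=G\times\mathbb Z$. The random walk $X$ with drift $\Delta\in[0,1)$ steps from $x$ to a neighbor $y$ with probability

$$\frac{1+\Delta\,\pi_{\mathbb Z}(y-x)}{\deg(x)},\tag{1.1}$$

where $\pi_{\mathbb Z}$ is the projection onto $\mathbb Z$. The *disconnection time* $T$ is the first $n$ for which $X([0,n])$ separates the two ends of $E$.

For $G=(\mathbb Z/N\mathbb Z)^d$ and $\Delta=0$, Dembo and Sznitman [8] proved that $T=|G|^{2+o(1)}$. For $d\ge2$, Sznitman [23, 24] showed that $T/|G|^2$ and its inverse are tight, and Li, Liu and Wang [16] identified the limit law. Windisch [28] introduced the drift and found a transition to exponential behavior at $\Delta=1/|G|$. For $\Delta=|G|^{-\alpha}$ with $1/d<\alpha<1$, it is shown in [16] that $\log T/(|G|\Delta)$ converges to a finite constant. Following a conjecture of Benjamini, Sznitman [22] established the exponent 2 for a broad class of bases of bounded degree.

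It is natural to ask whether the exact orders of magnitude are universal as well. Our main result shows that they are not. Fix a finite connected graph $H$, and let $T_N$ be the disconnection time for the base

$$G_N=(\mathbb Z/N\mathbb Z)\times H.\tag{1.2}$$

THEOREM 1.1 ($|H|\ge2$, $M>0$). *If $\Delta_N\to0$, then, uniformly in the starting point,*

$$P^{\Delta_N}\big[T_N\le MN^2\exp\{MN\Delta_N\}\big]\xrightarrow{N\to\infty}0.\tag{1.3}$$

*In particular, the following limits hold in probability:*

$$\frac{T_N}{|G_N|^2}\to\infty\quad\text{for }\Delta_N=0,\qquad\frac{\log T_N}{|G_N|\Delta_N}\to\infty\quad\text{for }\Delta_N=|G_N|^{-\alpha},\ 0<\alpha<1.$$

The theorem covers the ladder $(\mathbb Z/N\mathbb Z)\times(\mathbb Z/2\mathbb Z)$ and every torus $(\mathbb Z/N\mathbb Z)\times(\mathbb Z/k\mathbb Z)$ with $k\ge2$ fixed. Both hypotheses are needed. If $|H|=1$, one closed loop around the cylinder disconnects it, and $T_N/N^2$ is tight for $\Delta=0$. If $\Delta$ is fixed, the walk covers a slice in $O(N)$ steps with probability $e^{-O(N)}$. Our proof gives no rate of divergence.

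We derive Theorem 1.1 from a planar statement. A *marked walk* is a simple random walk on $\mathbb Z^2$ each of whose visits is marked independently with probability $q$. Given some marked walks, call a site *open* in either of two cases:

- it is not visited;
- it is visited exactly once, this visit is marked, and the sites directly above and below it are not visited.

All other sites are *closed*. A $*$-path is a path with steps of $\ell^\infty$-length 1. We write $\Lambda_j=[-jr,jr]^2$.

THEOREM 1.2 ($n\ge1$, $q>0$). *Start $n$ independent marked walks on the boundary of $\Lambda_5$ and stop them when they leave $\Lambda_{10}$. The probability that a $*$-path of closed sites joins $\Lambda_1$ to $\Lambda_4^c$ tends to 0 as $r\to\infty$, uniformly in the starting points.*

Thus arbitrarily rare marks destroy all macroscopic barriers, however many walks there are.

We now describe the proof. We single out certain cut points of Brownian motion, called *gates*, which with probability tending to 1 give rise to open sites on the lattice. We then show that finitely many Brownian paths can be crossed by a curve that meets them only in finitely many gates (Theorem 3.5).

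For this we add a critical loop soup to a Poisson cloud of Brownian excursions. The resulting cluster is a first passage set of the Gaussian free field [2]. Level lines with nearly the critical height difference touch in a set of small dimension. This lets us lower the height of a crossing in small steps, each time leaving out an exceptional set of small dimension.

The exceptional set depends on the excursions only through the cluster, and the cluster does not change when a loop is erased from an excursion and added to the soup. Given the cluster, the excursions therefore have a chance at many scales to be so thin that a curve passing only through gates surrounds a given exceptional point. If the dimension is small enough, this happens for all exceptional points.

Whether the Brownian trace can be crossed through finitely many points is a question of Burdzy and Werner; see [7], [18, Open Problem 4], and [11] for its SLE analogue. Theorem 3.5 is a statement of this kind, with the further requirement that the contact points survive discretization. Exchanging loops between paths and a soup goes back to Lawler and Werner [13] and Werner [26]. Touching level lines are studied in [3, 17], and the method of many good scales is used as in [10]. Cut points of planar Brownian motion were discovered by Burdzy [6].

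*Organization of the article.* In Section 2 we reduce Theorem 1.1 to Theorem 1.2. In Section 3 we study gates and reduce Theorem 1.2 to Theorem 3.5. Section 4 contains the loop-erasing argument. In Section 5 we surround sets of small dimension, and in Section 6 we prove Theorem 3.5.

*Constants.* The letters $c$ and $C$ denote positive constants that may depend on $H$ and $q$ and may change from line to line. Other dependences are indicated.

**2. Reduction to a planar estimate.** Project $X$ onto $(\mathbb Z/N\mathbb Z)\times\mathbb Z$ and delete repetitions. The resulting walk $S$ has step probabilities $1/4$ horizontally and $(1\pm\Delta)/4$ vertically. We call the preimage of a site its *column*.

Given $S$ and the past of $X$, the probability that $X$ leaves a column immediately after entering it is at least $q=4/(4+|H|)$. Using extra randomness, we can thus mark the visits of $S$ with probability $q$, independently of each other and of $S$, so that $X$ occupies a single vertex during each marked visit.

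Since $|H|\ge2$, the column of an open site contains unvisited vertices. For two neighboring open sites, all these vertices lie in one unvisited component, as one sees by passing through the columns above if necessary. By planar duality, $T_N\le t$ therefore implies that $S([0,t])$ creates a *wall*, that is, a noncontractible $*$-loop of closed sites.

Let $r\le N/100$, and partition the planar cylinder into rectangular *cells* with sides between $r$ and $2r$. We center the squares $\Lambda_j$ in each cell and call $\Lambda_{10}$ its *big square*. The *strands* of a cell are the successive parts of $S$ from a visit to $\Lambda_5$ to the next exit from $\Lambda_{10}$. The cell is *blocked* if a closed $*$-path joins $\Lambda_1$ to $\Lambda_4^c$. Being blocked depends only on the strands and is increasing in them. Every cell met by a wall is blocked.

LEMMA 2.1 ($\Delta=0$, $J\ge1$, $\eta>0$). *For large $r$ and any family $I$ of cells whose big squares are disjoint and do not contain $S_0$,*

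$$P^0[\text{each cell of }I\text{ is blocked by its first }J\text{ strands}]\le\eta^{|I|}.\tag{2.1}$$

PROOF. Follow $S$ in time. Whenever it is outside these big squares, condition on the past and on the cell of the next strand. The walk reaches $\Lambda_5$ from the boundary of $\Lambda_{10}$. By the Harnack inequality, its entrance law is at most $C\mu$, for a fixed probability measure $\mu$. The strand is then a marked walk, and the future depends on it only through its endpoint.

Now sum over the orders in which the strands may appear. The joint law of the $J|I|$ strands has a density with respect to independent strands started from $\mu$. This density depends only on the endpoints and is at most $C^{J|I|}$. Theorem 1.2 gives (2.1). □

PROOF THAT THEOREM 1.2 IMPLIES THEOREM 1.1. As in [28, Lemma 2.1], a path with $V$ vertical steps and vertical displacement $h$ has, for $\Delta\le1/2$, likelihood ratio

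$$(1-\Delta^2)^{V/2}\Big(\frac{1+\Delta}{1-\Delta}\Big)^{h/2}\le\exp\{-\Delta^2V/2+2\Delta|h|\}\tag{2.2}$$

with respect to the unbiased walk. Passing to subsequences, we have two cases.

*Case $N\Delta_N$ bounded.* Take $r=[N/100]$ and fix $t$. Until time $tN^2$, the vertical range of $S$ divided by $N$ is tight. By (2.2) we may thus assume that $\Delta=0$ and consider boundedly many cells. The number of strands of each is tight. A wall meets a cell whose big square does not contain $S_0$, so the claim follows from Lemma 2.1 with $|I|=1$.

*Case $N\Delta_N\to\infty$.* Take $r=[1/\Delta_N]$ and $n=[N/2r]$, both of which diverge. A wall blocks a $*$-connected set of $n$ cells. Fix such a set, and apply the Markov property at the first entrance into one of its big squares. Choose $m\ge cn$ of its cells whose big squares are disjoint and avoid the entrance point. Let $D$ be the time at which all $m$ are blocked.

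At time $D$ we have $\Delta|h|\le Cn$. Under $P^0$, each complete strand contributes to $e^{-\Delta^2V/2}$ a factor with conditional mean at most $1-c$. Either $[Jm/2]$ strands are complete at time $D$, or at least half of the $m$ cells have at most $J$ strands. Hence

$$P^{\Delta_N}[D<\infty]\le e^{Cn}\big((1-c)^{[Jm/2]}+2^m\eta^{m/2}\big).$$

For any $M'$, this is at most $e^{-M'n}$ for large $N$, if we choose first $J$ and then $\eta$ suitably.

At most $C^n$ connected sets of $n$ cells contain a given cell. Since $\Delta r\le1$, the expected number of big squares visited by time $t$ is at most $C(1+t/r^2)$. Therefore

$$P^{\Delta_N}[T_N\le t]\le C(1+t/r^2)\,C^ne^{-M'n}.$$

As $N/r$ and $N\Delta_N$ are both at most $Cn$, this proves (1.3). □

**3. Necks and gates.** A *box* of size $r$ is a set $Q=z+r([-4,4]\times[-1,1])$, with $z\in\mathbb Q^2$ and $r\in\mathbb Q_+$. We describe its subsets in the rescaled coordinates, and call the horizontal one $\xi$. Its *entry* and *exit segments* are $\{-3\}\times[-\frac12,\frac12]$ and $\{3\}\times[-\frac12,\frac12]$.

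For a path $w$ on $[0,T]$, let $s$ be the first hitting time of the entry segment, and $t$ the next exit time from $(-4,3)\times(-1,1)$. If $w(t)$ lies in the exit segment, we call $w|_{[s,t]}$ the *passage* of $w$ through $Q$. The box is a *neck* of $w$ if the passage exists and

$$w[0,s]\cap w[t,T]=\varnothing,\qquad w[0,s]\cap Q\cap\{\xi\ge-2\}=\varnothing,\qquad w[t,T]\cap Q\cap\{\xi\le2\}=\varnothing.\tag{3.1}$$

Fix a large integer $L$. The *sub-boxes* of $Q$ are those sets $L^{-1}(10k+[-4,4]\times[-1,1])$, $k\in\mathbb Z^2$, that lie in $\{0<|\xi|<1\}\times(-\frac12,\frac12)$. They are *left* or *right* according to the sign of $\xi$.

Let $\pi$ be a passage through $Q$. A sub-box is a *proper neck* of $\pi$ if it is a neck of $\pi$, and $\pi$ stays in $\{\xi<2\}$ before passing through it and in $\{\xi>-2\}$ afterwards. The left proper necks are the *children* of $\pi$. Their passages have children in turn, and this defines *descendants*. By (3.1), if $Q$ is a neck of $w$, then so is every descendant of its passage.

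For lattice paths we make two changes. All bounding lines are moved to the nearest lattice lines, and two sets count as disjoint only if their $\ell^\infty$-distance is at least 2. A *cut* of a marked lattice passage $\pi$ is a marked time $n$ such that:

- $\pi(n\pm1)=\pi(n)\pm e_1$;
- the parts of $\pi$ before and after $n$ are disjoint;
- these parts lie in $\{\xi<2\}$ and $\{\xi>-2\}$, respectively.

A cut of the passage through a proper neck of $\pi$ is a cut of $\pi$.

In the next three lemmas, passages are conditioned on arbitrary endpoints.

LEMMA 3.1. *One can choose $L$ and $r_0$ so that the expected numbers of left and of right proper necks are both at least 2, for Brownian passages and for lattice passages of size $r\ge r_0$.*

PROOF. Start an unconditioned Brownian motion on the entry segment and stop it at $\xi=3/2$. For a sub-box $Q'$, let $\mathcal E(Q')$ be the event that:

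- the path stays in $(-4,3)\times(-1,1)$ and ends at a height in $(-\frac12,\frac12)$;
- $Q'$ is a neck;
- the path stays in $\{\xi<5/4\}$ before passing through $Q'$, and in $\{\xi>-2\}$ afterwards.

If the path goes on to the exit segment within $\{\xi>5/4\}$, then $Q'$ is a proper neck. By the Poisson kernel bounds in a rectangle [12], the expectations in question are thus at least $c\sum_{Q'}P[\mathcal E(Q')]$. The sum runs over one side, and $c$ does not depend on $L$. By the invariance principle, the same bound holds on the lattice for $r\ge r_0(L)$. It remains to make the sum large.

Put $\rho=1/L$. For $|\theta|\le1/10$, let $u_\theta(y)=\langle y-z',e^{i\theta}\rangle$, where $z'$ is the center of $Q'$. Let $\mathcal E_\theta$ be the event that the first condition above holds, and that the path has a passage through $Q'$, lies in $\{u_\theta<-5\rho/2\}$ before it, and lies in $\{u_\theta>5\rho/2\}$ after it. Then $\mathcal E_\theta\subseteq\mathcal E(Q')$.

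Each half-plane constraint has probability of order $\rho$, so $P[\mathcal E_\theta]\ge c\rho^2$. If $\mathcal E_\theta$ and $\mathcal E_{\theta'}$ both occur, with $\theta\ne\theta'$, the final part of the path stays in a wedge of angle less than $\pi$. Hence $P[\mathcal E_\theta\cap\mathcal E_{\theta'}]=o(\rho^2)$, uniformly in $Q'$. There are at least $c\rho^{-2}$ sub-boxes on each side. With $m$ distinct angles, the sum is therefore at least $cm-o(1)$ as $L\to\infty$. We choose $m$ and then $L$. □

We fix $L$ and $r_0\ge100L$, and let $\nu$ be the number of sub-boxes.

LEMMA 3.2. *For some $p>0$, a Brownian passage has an infinite line of descendants with probability at least $p$. A lattice passage of size $r\ge r_0$ has a cut inside a right sub-box with probability at least $p$.*

PROOF. Suppose that passages through sub-boxes have some property with probability at least $p\le\nu^{-2}$, whatever their endpoints. By tossing extra coins, we make this probability exactly $p$.

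Given their endpoints, passages through distinct sub-boxes are independent, and each is independent of the rest of the path. By Lemma 3.1 and inclusion–exclusion, the probability that some proper neck on a prescribed side has the property is at least

$$2p-\binom\nu2p^2\ge p.$$

By induction, a Brownian passage has descendants of any given generation with probability at least $p$, and König's lemma gives the first claim.

Lattice passages of size in $[r_0/L,r_0)$ come in finitely many shapes, and each has a cut with positive probability. Taking $p$ small and using induction over scales gives the second claim. □

LEMMA 3.3 ($k\ge1$). *A lattice passage $\pi$ of size at least $r_0L^k$ satisfies*

$$P[\pi\text{ has a descendant of generation }k\text{ but no cut}]\le C/k.\tag{3.2}$$

PROOF. For an iterated sub-box $Q'$ of generation between 1 and $k$, let $O(Q')$ be the event that $Q'$ is a descendant and that all cuts of $\pi$ occur during the passage through the parent of $Q'$. By (3.1) for the parent, this event is unaffected when the passage through $Q'$ is resampled with fixed endpoints.

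Say that $Q'$ is *exposed* if $O(Q')$ occurs and $\pi$ has a cut in a right sub-box of $Q'$. By Lemma 3.2,

$$P[Q'\text{ is exposed}]\ge p\,P[O(Q')].$$

Exposed boxes of the same generation have the same parent. If $Q'$ is exposed, no box $Q''$ two or more generations deeper is exposed. Otherwise the parent of $Q''$ would contain a cut lying in a right sub-box of $Q'$, and would at the same time lie in a left sub-box of $Q'$.

So at most $2\nu$ boxes are exposed, and $\sum_{Q'}P[O(Q')]\le2\nu/p$. On the event in (3.2), at least $k$ of the events $O(Q')$ occur. □

Let $\mathcal K$ be a family of continuous paths. A point $z$ is a *gate* of $\mathcal K$ if it is visited exactly once, and this visit belongs to a subpath which is a passage with an infinite line of descendants shrinking to $z$. A curve is *admissible* for $\mathcal K$ if it meets the trace of $\mathcal K$ in finitely many points, all of them gates. An admissible curve remains admissible for subfamilies. These notions are invariant under rational translations and dilations. The events that we define by the existence of such curves are analytic, hence universally measurable.

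A *gate time* of a path $w$ on $[0,T]$ is a time $\tau$ such that $w(\tau)$ is a gate of $w$ and $w[0,\tau)\cap w(\tau,T]=\varnothing$. By (3.1), an infinite line of descendants of a neck of a Brownian path determines a gate time.

LEMMA 3.4 ($0\le s<t$). *Let $B$ be a planar Brownian motion. Almost surely, for every excursion of $B|_{[t,\infty)}$ away from $B[s,t]$, with starting time $\sigma$, and for every $T>\sigma$ inside this excursion, $B|_{[\sigma,T]}$ has gate times accumulating at $\sigma$.*

PROOF. For $\sigma<T'<T$, the set $B[T',T]$ is at positive distance from $B_\sigma$. So the property depends only on the germ of the excursion. By excursion theory and conformal invariance [5], it suffices to prove it for $\phi(e)$, where $e$ is the half-plane excursion from 0 to $\infty$ and $\phi$ is a fixed conformal map.

For small $\rho$, take a box $Q$ at $\phi(i\rho)$ whose size is a small fixed fraction of $\rho|\phi'(i\rho)|$, up to a factor 2. By Koebe's distortion theorem, $\phi^{-1}$ is close to a similarity near $Q$. Hence $Q$ is a neck of $\phi(e)$ with probability at least $c$: we make $e$ stay in a small half-disc at first, then follow a tube through $\phi^{-1}(Q)$, and then escape without returning.

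Given this event and its endpoints, the passage is a Brownian passage, so it yields a gate time with probability at least $p$. Gate times thus accumulate at the start with probability at least $cp$, and by Blumenthal's law with probability 1. □

The following theorem is proved in Sections 4–6.

THEOREM 3.5 ($n\ge1$). *Start independent Brownian motions $W^1,\dots,W^n$ on the boundary of $[-5,5]^2$ and stop them on leaving $(-10,10)^2$. Almost surely, there is an admissible Jordan curve in $(-4,4)^2$ surrounding $[-1,1]^2$.*

PROOF THAT THEOREM 3.5 IMPLIES THEOREM 1.2. Along subsequences, we may assume that the rescaled walks converge uniformly to $W^1,\dots,W^n$, almost surely. If $W^i$ has a passage through a box with a descendant of generation $k$, then almost surely so does the corresponding walk for large $r$. By Lemma 3.3, we may pass to a further subsequence along which the following holds almost surely, for each of the countably many boxes: if the Brownian passage has an infinite line of descendants, then the lattice passage has a cut for large $r$.

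Let $\Gamma$ be the curve of Theorem 3.5. For each gate $z$ on $\Gamma$, choose in its line of descendants a passage $\pi'$ that meets $\Gamma$ only at $z$. Then choose a box $Q$ further down this line which is visited only during $\pi'$. We take these boxes disjoint and inside $(-4,4)^2\setminus[-1,1]^2$. Each $Q$ is a neck of its $\pi'$. For large $r$, select one cut in each lattice passage through these boxes. By (3.1), the sites of these cuts are open.

Color the times outside the passages through the boxes $Q$ according to the side of $\Gamma$ on which the Brownian motion lies. Within a passage, give the times before the cut the color of its beginning, and the times after the cut the color of its end.

For large $r$, sites with different colors are at distance at least 2. For two times outside the passages, this holds by compactness. For two times in the same passage, it holds by the definition of a cut. In the remaining cases, it follows from (3.1) and the choice of the boxes.

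Every closed site is colored, so a closed $*$-path has a single color. It cannot join $\Lambda_1$ to $\Lambda_4^c$. □

**4. Erasing loops.** Let $A=\{1<|z|<9\}$ and $A^\circ=\{4\le|z|\le6\}$. A *configuration* $\omega$ consists of $n$ paths from $\partial A^\circ$ to $\partial A$, again called strands, and a collection of unrooted loops in $A$. Under $\mathbb Q_n$, the strands are independent Brownian motions with uniform starting points, stopped on $\partial A$. The loops form an independent critical Brownian loop soup in $A$ [13, 21].

A *double time* of a strand $w$ is a pair $s<t$ with $w(s)=w(t)$. An *erasure* removes $w|_{[s,t]}$ from the strand and adds it to the loops. Let $\mathcal I$ be the $\sigma$-field of Borel sets invariant under erasures. Call $\omega$ *good* if some Jordan curve in the interior of $A^\circ$ surrounds 0 and is admissible for the strands. Put

$$\psi_n=\mathbb Q_n[\text{good}\mid\mathcal I].\tag{4.1}$$

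PROPOSITION 4.1 ($n\ge0$). *One has $\psi_n>0$, $\mathbb Q_n$-almost surely.*

We need two lemmas.

LEMMA 4.2. *Every null set is contained in a null set $\mathcal Z$ with the following property. For $\omega\notin\mathcal Z$, the double times whose erasure leads outside $\mathcal Z$ are dense among the double times of each strand.*

PROOF. Let $\iota(ds\,dt)$ be the self-intersection local time of a strand [15]. We first show that the image of $\mathbb Q_n\otimes\iota$ under erasure is absolutely continuous with respect to $\mathbb Q_n$.

By Le Gall's Palm formula [14], the shortened path has the law of a strand. Given this path, with occupation measure $m$, the erased loop has distribution

$$\int m(dz)\int_0^\infty\frac{du}{2\pi u}\,P^u_{z,z},$$

restricted to loops in $A$. Here $P^u_{z,z}$ is the law of the Brownian bridge of duration $u$ from $z$ to $z$.

Re-root the loop at a uniform time. Given its shape, the root is distributed as the convolution of $m$ with the reflected occupation measure of the loop. This convolution is almost surely absolutely continuous [9]. So the law of the unrooted loop is absolutely continuous with respect to the Brownian loop measure, and the Mecke formula proves the claim.

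Next we show that almost surely every double time lies in the support of $\iota$. Let $m$ now be the occupation measure of $B$ on a rational interval, and let $z=B_s$ with $s$ interior to it. Almost surely, for all small $\rho$, one has $m(D(z,\rho))\ge\rho^3$ and $\sup_ym(D(y,\rho))\le\rho$, where $D(y,\rho)$ denotes a disc.

Let $K^\rho$ be the additive functional of a new Brownian motion whose Revuz measure is the normalized restriction of $m$ to $D(z,\rho)$. For fixed $\varepsilon$, the two bounds give

$$\mathbb E_z[K^\rho_\varepsilon]\ge\tfrac1\pi\log\tfrac1\rho-C(\varepsilon),\qquad\sup_y\mathbb E_y[K^\rho_\varepsilon]\le\tfrac3\pi\log\tfrac1\rho+C(\varepsilon).$$

By the strong Markov property, $P_z[K_\varepsilon^\rho>0]$ is at least the ratio of these expectations. So, from $z$, the additive functional of $m$ is positive at time $\varepsilon$ with probability at least $1/3$. By Blumenthal's law, it increases immediately.

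This functional is the intersection local time with the chosen interval. Applying the conclusion at the first time, within a later rational interval, at which $B$ hits the image of a compact rational subinterval proves the support property.

Let $\mathcal Z_0$ be a Borel null set containing the given one and the set where the support property fails. Obtain $\mathcal Z_{j+1}$ from $\mathcal Z_j$ by adding all configurations for which the erasures leading into $\mathcal Z_j$ have positive $\iota$-measure. These sets are null, and $\mathcal Z=\bigcup_j\mathcal Z_j$ has the required property. □

LEMMA 4.3. *Almost surely, for every strand $w$ and every $\theta>0$, there are finitely many double times $(r_i,\sigma_i)$, with disjoint intervals $[r_i,\sigma_i]$, such that the following holds. After erasures at any double times close enough to them, the strand is divided by gate times into pieces of diameter at most $\theta$. The corresponding gates lie on no other strand.*

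PROOF. Let $T$ be the duration of $w$. For rationals $0\le s<t<T$, let $\sigma(s,t)$ be the last visit to $w[s,t]$. By Lemma 3.4, almost surely $w|_{[\sigma(s,t),T]}$ has gate times accumulating at $\sigma(s,t)$, for all $s$ and $t$. By independence, none of the points $w(\sigma(s,t))$ lies on another strand.

Choose $h$ so that $w$ oscillates by at most $\theta/3$ on intervals of length $3h$. Take a rational $t_0\in(0,h\wedge T)$, set $\sigma_0=\sigma(0,t_0)$, and choose $r_0\le t_0$ with $w(r_0)=w(\sigma_0)$.

Given $\sigma_{i-1}$, we stop if $\sigma_{i-1}+2h\ge T$. Otherwise, choose a gate time $\tau_i<\sigma_{i-1}+h$ of $w|_{[\sigma_{i-1},T]}$ whose gate lies on no other strand. Choose rationals with

$$\sigma_{i-1}<s_i<\tau_i<\sigma_{i-1}+h<t_i<\sigma_{i-1}+2h.$$

Set $\sigma_i=\sigma(s_i,t_i)$, and take $r_i\in[s_i,t_i]$ with $w(r_i)=w(\sigma_i)$. Since $\tau_i$ is a gate time, $r_i>\tau_i$. The procedure ends after at most $T/h$ steps. Indices with $r_i=\sigma_i$ need no erasure.

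For $j\ge1$, the set $w[\sigma_{j-1},t_j]$ does not meet $w(\sigma_j,T]$. For the part after $s_j$, this holds by the definition of $\sigma_j$, and for the part before $s_j$ it holds because $\tau_j$ is a gate time. The same is true of $w[0,t_0]$ and $w(\sigma_0,T]$.

Thus, for each $i$, the compact set $w[\tau_i,T]$ is at positive distance from all parts retained before $\sigma_{i-1}$, including the junction points $w(\sigma_j)$, $j<i$. Perturbing the double times adds only small arcs near the junction points. So every $\tau_i$ is a gate time of the shortened path. Each piece is the union of at most two intersecting arcs of duration less than $3h$. □

PROOF OF PROPOSITION 4.1. The set $\mathcal U=\{\psi_n=0\}$ is invariant, and $\mathcal U\cap\{\text{good}\}$ is null. Apply Lemma 4.2 to this null set, and take $\omega\notin\mathcal Z$ satisfying Lemma 4.3. It suffices to reach a good configuration outside $\mathcal Z$ by erasures. That configuration is not in $\mathcal U$, and hence neither is $\omega$.

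Start with $\mathsf A=\{|z|\le4\}$ and $\mathsf B=\{|z|\ge6\}$. We add the strands to these two sets one at a time, keeping $\mathsf A\cap\mathsf B$ a finite set of gates, each lying on just one strand.

The next strand $w$ meets $\mathsf A$ and $\mathsf B$ in disjoint compact sets. Let $\theta$ be less than their distance. By Lemmas 4.2 and 4.3, we can perform erasures, remaining outside $\mathcal Z$, after which $w$ is divided by gates into pieces of diameter at most $\theta$. Add to $\mathsf A$ the pieces that meet $\mathsf A$, and add all others to $\mathsf B$. The only new common points are gates between consecutive pieces, and these lie in the interior of $A^\circ$.

We conclude by the plane separation theorem [27, Chapter VI, Theorem 3.1]. It states that if $\mathsf A$ is compact, $\mathsf B$ is closed and $\mathsf A\cap\mathsf B$ is totally disconnected, then any point of $\mathsf A\setminus\mathsf B$ is separated from any point of $\mathsf B\setminus\mathsf A$ by a Jordan curve that meets $\mathsf A\cup\mathsf B$ only in $\mathsf A\cap\mathsf B$. The final configuration is therefore good. □

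**5. Surrounding sets of small dimension.** Let $R$ be an open rectangle, and let $\Phi$ be the Gaussian free field in $R$ with boundary value $a>0$. For a local set $F$, we write $\Phi=\Phi_F+\Phi^F$, where $\Phi^F$ is, given $(F,\Phi_F)$, a zero-boundary field off $F$. We use the following results of Aru, Lupu and Sepúlveda.

**(F1)** [1, Theorem 4.3] In a simply connected domain with nonnegative piecewise constant boundary values, there is a unique local set $\mathbb A$ containing the boundary such that $\Phi_{\mathbb A}$ is a nonnegative measure carried by $\mathbb A$. This *first passage set* is connected and is determined by $\Phi$.

**(F2)** [2, Proposition 5.3] Let $\Xi$ be a Poisson process of Brownian boundary-to-boundary excursions in $R$, with intensity a suitable constant times $a^2$. Let $\mathcal L$ be an independent critical loop soup. Take the union of $\partial R$, the excursions, and all loops joined to an excursion by a finite chain of loops. Its closure has the law of $\mathbb A$.

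We define $\mathbb A$ from $(\Xi,\mathcal L)$ by (F2). We then sample $\Phi$ from its conditional law given that its first passage set is $\mathbb A$. Thus $\Phi$ is independent of $(\Xi,\mathcal L)$ given $\mathbb A$.

PROPOSITION 5.1 ($b>0$). *There is $s(b)>0$ with the following property. Let $F\supseteq\partial R$ be a connected local set determined by $\Phi$, such that $\Phi_F$ is a function with $|\Phi_F|\le b$. Let $Z\subseteq F\cap R$ be a compact set determined by $\Phi$, of upper Minkowski dimension less than $s(b)$. Then almost surely every point of $Z$ is surrounded by arbitrarily small Jordan curves admissible for $\Xi$.*

PROOF. We may assume that $Z$ lies in a fixed compact subset of $R$. Put $r_k=10^{-k}$. For large $K$, we consider the at most $C(R)10^{4K}$ points $x\in r_{2K}\mathbb Z^2$ within distance $r_{2K}$ of this compact set, and the scales $K<k\le2K$.

The annuli $A_k=x+r_kA$ are disjoint. Write $A_k^\circ=x+r_kA^\circ$. The strands at scale $k$ are the parts of the excursions from a visit to $A_k^\circ$ to the next exit from $A_k$. Let $\mathcal N_k$ be their number. Let $\omega_k$ be the rescaled configuration formed by these strands and the loops contained in $A_k$.

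Follow the excursions one after another, as in the proof of Lemma 2.1. For any set $I$ of scales and any integers $n_k$, we obtain:

**(5.1)** On $\{\mathcal N_k=n_k,\ k\in I\}$, the vector $(\omega_k)_{k\in I}$ has a density with respect to $\bigotimes_k\mathbb Q_{n_k}$. This density depends only on the endpoints of the strands and is at most $C^{\sum n_k}$. Given the endpoints, the rest of $(\Xi,\mathcal L)$ is independent of the $\omega_k$.

Call a family of events $E_k(x)$ *rare* if

$$P\Big[\bigcap_{k\in I}E_k(x)\Big]\le10^{-50|I|}$$

for all $x$ and all sets $I$ of scales. By a union bound and the Borel–Cantelli lemma, almost surely for large $K$, a rare family occurs at no more than $K/10$ scales, simultaneously for all $x$.

We shall use the following variance bound. If a connected closed set meets every circle of an annulus of outer radius $\rho$, the Poincaré inequality on circles gives

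$$\int u^2\le C\rho^2\int|\nabla u|^2\tag{5.2}$$

on that annulus, for smooth $u$ vanishing on the set. The same holds for discs. Moreover, the conditional variance of $(\Phi^F,f)$ is the supremum of $(u,f)^2/\|\nabla u\|_2^2$ over test functions $u$ supported off $F$.

Place $m$ disjoint discs of radius $r_k/m$ at equally spaced points of the circle $|z-x|=5r_k$. Let $Y_{k,j}$ be the average of $\Phi$ on the $j$th disc. Let $X_{k,j}$ be its average on the concentric disc of radius $\beta r_k/m$. Call scale $k$ *porous* if $A_k^\circ$ contains a disc of radius $\varepsilon r_k$ disjoint from $\mathbb A$.

Fix $m$ with $(2/3)^m\le10^{-50}$. We now choose $y,\beta,\varepsilon,J,\varepsilon_1$ in this order, depending only on $b$, so that five families are rare.

(i) *The set $F$ meets $D(x,r_{2K})$ and $\max_jY_{k,j}>b+y$.* Given $F$, select one disc at each scale in $I$. By (5.2) and the disjointness of the annuli, the sum of the averages of $\Phi^F$ on these discs has variance at most $Cm^2|I|$. The joint probability is thus at most $(me^{-cy^2/m^2})^{|I|}$. Take $y$ large.

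(ii) *One has $\min_j(X_{k,j}-Y_{k,j})>-b-y-1$.* These differences are independent centered Gaussian variables, whose variance diverges as $\beta\to0$. For small $\beta$, the joint probability is at most $(2/3)^{m|I|}$.

(iii) *Scale $k$ is not porous and $\min_jX_{k,j}\le-1$.* By (F1), $\Phi\ge\Phi^{\mathbb A}$. At a nonporous scale, every point of the small discs is within distance $\varepsilon r_k$ of $\mathbb A$. Apply (5.2) on discs of radius $3\varepsilon r_k$ centered on $\mathbb A$, with bounded overlap. A sum of averages of $\Phi^{\mathbb A}$, one for each scale in $I$, then has conditional variance at most $C(\varepsilon m/\beta)^2|I|$. Argue as in (i), and take $\varepsilon$ small.

(iv) *Scale $k$ is porous and $\mathcal N_k>J$.* The strands must all miss one of $C\varepsilon^{-2}$ fixed discs of radius $\varepsilon r_k/2$. Each strand hits a given such disc with conditional probability at least $c(\varepsilon)$. The joint probability is at most $(C\varepsilon^{-2}(1-c(\varepsilon))^J)^{|I|}$. Take $J$ large.

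(v) *One has $\mathcal N_k\le J$ and $\psi_{\mathcal N_k}(\omega_k)<\varepsilon_1$.* By (5.1), the joint probability is at most

$$\Big(C^J\sum_{n\le J}\mathbb Q_n[\psi_n<\varepsilon_1]\Big)^{|I|}.$$

By Proposition 4.1, we can take $\varepsilon_1$ small enough.

Call scale $k$ *favorable* if $\mathcal N_k\le J$ and $\psi_{\mathcal N_k}(\omega_k)\ge\varepsilon_1$. Suppose that $F$ meets $D(x,r_{2K})$ and that none of (i)–(v) occurs at scale $k$. Then some $X_{k,j}$ is at most $-1$, so the scale is porous, and so it is favorable. Hence, almost surely for large $K$, every grid point within distance $r_{2K}$ of $Z$ has at least $K/2$ favorable scales.

We now use erasures. An erasure in $\omega_k$ preserves the endpoints of the strands. It also preserves $\mathbb A$, since the erased loop meets the shortened excursion. Let $f\ge0$ be a bounded function of $\mathbb A$. By (5.1), the conditional expectation of $f$ given the $\omega_k$, multiplied by their density, is $\mathcal I$-measurable in each coordinate. Integrating one coordinate at a time and using (4.1), we obtain

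$$\mathbb E\big[f;\ \text{at least }K/2\text{ scales are favorable, no }\omega_k\text{ is good}\big]\le(1-\varepsilon_1)^{K/2}\,\mathbb E[f].\tag{5.3}$$

Choose $s=s(b)$ with $10^{2s}(1-\varepsilon_1)^{1/2}<1$. Let $Z_K$ be the set of grid points within distance $r_{2K}$ of $Z$. Apply (5.3) to

$$f_x=P\big[x\in Z_K,\ |Z_K|\le10^{2Ks}\ \big|\ \mathbb A\big].$$

Since $\Phi$ is independent of $(\Xi,\mathcal L)$ given $\mathbb A$, the left-hand side of (5.3) is then the probability of the intersection of the two events involved. Also $\sum_xf_x\le10^{2Ks}$, so these probabilities are summable in $x$ and $K$.

Almost surely $|Z_K|\le10^{2Ks}$ for large $K$. Thus, for large $K$, every $x\in Z_K$ has a good scale. All visits of $\Xi$ to $A_k^\circ$ belong to strands, so the corresponding curve is admissible for $\Xi$. It surrounds $D(x,r_{2K})$. □

**6. Crossing the first passage set.** Let $2\lambda$ be the height gap of the free field. We need two further results.

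**(F3)** [4, 21] The field $\Phi$ determines a connected thin local set whose complementary components are the interiors of the loops of a $\mathrm{CLE}_4$. Their boundary values are $a\pm2\lambda$, with independent fair signs. The loops do not touch $\partial R$, and have the law of the outer boundaries of the outermost clusters of a critical loop soup.

**(F4)** [19, 25] Consider a Jordan domain with two marked boundary points. Suppose that the field has boundary value $v$ on one arc, called the *low arc*, and $v'\ge v$ on the other. Let $0\le\delta'<2\lambda$ and $v'-v+\delta'>0$. The field determines a simple curve between the marked points, which is a thin local set. It has boundary value $v-\delta'$ on the side facing the low arc and $v-\delta'+2\lambda$ on the other side. Its law is that of an $\mathrm{SLE}_4(\rho_-;\rho_+)$, with weights

$$\rho_+=-\delta'/\lambda\quad\text{at the low arc},\qquad\rho_-=(v'-v+\delta')/\lambda-2\quad\text{at the other arc}.\tag{6.1}$$

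LEMMA 6.1 ($0<\delta\le\lambda/10$). *In* (F4)*, assume that the domain is bounded and that $\delta'\le\delta$ and $v'-v\le\delta$. Away from the marked points, the intersection of the curve with the low arc almost surely has upper Minkowski dimension at most $3\delta/\lambda$.*

PROOF. Let $\phi$ map the upper half-plane onto the domain, with $(0,\infty)$ going to the low arc. Reflecting if necessary, we use the usual Loewner maps $g_t$, driving function $W_t$ and force points $V_t^-\le W_t\le V_t^+$. Put $\beta=1+\rho_+/2$. For $x>0$, Itô's formula shows that

$$M_t=\Big(\frac{g_t'(x)}{g_t(x)-V_t^+}\Big)^{\beta^2}\Big(\frac{g_t(x)-V_t^+}{g_t(x)-W_t}\Big)^{\beta}\big(g_t(x)-V_t^-\big)^{-\beta\rho_-/2}$$

is a local martingale until $x$ is swallowed; see [20].

When the curve hits $[x-\varepsilon,x)$, we have $W_t=V_t^+$. Since $g_t'$ increases to the right of the hull, also $g_t(x)-V_t^+\le\varepsilon g_t'(x)$. Moreover, $g_t(x)-V_t^-\ge x$ and $\rho_-<0$. By optional stopping,

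$$P[\text{the curve hits }[x-\varepsilon,x)]\le(\varepsilon/x)^{\beta^2},\qquad\beta^2\ge1-\delta/\lambda\ge9/10.\tag{6.2}$$

Work in a fixed compact subinterval of $(0,\infty)$. For a dyadic interval $I$ of length $2^{-n}$, let $z_I$ be the point at height $2^{-n}$ above its center, and put $d_I=2^{-n}|\phi'(z_I)|$. By Koebe's theorem, $\sum_{|I|=2^{-n}}d_I^2$ is at most a constant times the area of the domain.

By (6.2) and the Borel–Cantelli lemma, almost surely for large $n$, at most $n^22^{n(1-\beta^2)}$ of these intervals are hit. All intervals that are hit satisfy $d_I\le2^{-n/3}$.

If $\zeta\in I$ is hit, we sum over the dyadic subintervals of $I$ containing $\zeta$ and use Koebe's distortion theorem. This gives $|\phi(\zeta)-\phi(z_I)|\le C2^{-n/3}$. The dimension is therefore at most $3(1-\beta^2)\le3\delta/\lambda$. □

Let $a>2\lambda$. Choose $\delta\le\lambda/10$ such that $(a-2\lambda)/\delta$ is an integer and $3\delta/\lambda<s(a+2\lambda)$.

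A *bead* of type $(v,v')$ is a Jordan domain with two marked boundary points, its *tips*, and with boundary values $v$ and $v'$ on the two arcs. As the first bead, take a component in (F3) with value $a-2\lambda$, together with any two tips.

Beads of type $(0,0)$ are *terminal*. In any other bead, draw the curve (F4) with $\delta'=\delta\wedge v$. Each maximal open subarc of the low arc that is not hit bounds, together with an arc of the curve, a new bead of type $(v-\delta',v)$. All beads are terminal after a deterministic number of generations.

Consider the set (F3) together with the curves drawn in a given bead and in its ancestors. This is a connected thin local set $F$ with $0\le\Phi_F\le a+2\lambda$. Adding to $F$ the first passage set of each complementary component gives a local set as in (F1). By uniqueness, it equals $\mathbb A$. Nothing is added in a component with zero boundary values. Hence terminal beads are disjoint from $\mathbb A$, and so from $\Xi$.

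PROPOSITION 6.2. *Almost surely, for every bead and every $\varepsilon>0$, the $\varepsilon$-neighborhood of the bead contains a path admissible for $\Xi$ that starts within $\varepsilon$ of one tip and ends within $\varepsilon$ of the other.*

PROOF. This is clear for terminal beads, and we proceed by backward induction. Consider a nonterminal bead, and let $Z$ be the intersection of its closed low arc with its curve. By Lemma 6.1 and Proposition 5.1, every point of $Z$ other than the tips is surrounded by arbitrarily small admissible Jordan curves. There are countably many beads, so this holds for all of them at once.

Cover $Z$ by the open $\varepsilon$-discs at the tips and by finitely many Jordan domains $D_i$ of diameter less than $\varepsilon$ with admissible boundaries. We may assume that no $D_i$ is contained in another. All but finitely many of the arcs complementary to $Z$ in the low arc lie in the union of these sets.

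Replace each remaining arc by an admissible path given by the induction hypothesis for its bead. Join this path to the tips of that bead by short segments inside the covering sets. We obtain a path between the original tips. Keep the part between its last visit to the closed first disc and its next visit to the closed second disc. Outside $\bigcup_iD_i$, this part meets $\Xi$ only in finitely many gates.

If the closures of two of the $D_i$ intersect, then so do their boundaries. Thus, in each component of $\bigcup_i\overline{D_i}$, the union of the boundaries is path connected. In chronological order, replace the portion of the path between its first and last visits to each component by a path along these boundaries. If an endpoint lies in some $\overline{D_i}$, move it to $\partial D_i$. The result is admissible and proves the claim with $2\varepsilon$ in place of $\varepsilon$. □

PROOF OF THEOREM 3.5. Let $R=(-4,4)\times(1,2)$. With positive probability, the loop soup in $R$ has a loop that meets both $\{x_1<-3\}$ and $\{x_1>3\}$. By (F3), there are therefore a closed rectangle $R'\subset R$ and $p_0>0$, *both independent of $a$*, with the following property. With probability at least $p_0$, some component with value $a-2\lambda$ meets both of these sets and has its closure in the interior of $R'$.

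Take this component as the first bead, with a leftmost and a rightmost point as tips. By Proposition 6.2, with probability at least $p_0$ the interior of $R'$ contains a path from $\{x_1<-2\}$ to $\{x_1>2\}$ that is admissible for $\Xi$. Call such a path a *crossing*.

Let $\mu$ be the law of an excursion that hits $R'$, observed from its first visit to $R'$. The cloud $\Xi$ contains a Poisson number $\mathcal N$ of independent such paths, with mean proportional to $a^2$. Let $q_m$ be the probability that $m$ independent paths with law $\mu$ have an admissible crossing. Dividing the excursions into groups of $m$, we obtain

$$p_0\le\mathbb E\big[q_m^{[\mathcal N/m]}\big].$$

Letting $a\to\infty$ shows that $q_m=1$ for every $m$.

The paths $W^1,\dots,W^n$ make finitely many trips from $R'$ to $\partial R$. On the event that there are $m$ trips, their joint law is absolutely continuous with respect to $\mu^{\otimes m}$. Hence an admissible crossing exists almost surely.

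The same argument applies to the three rotations of $R$ by multiples of a right angle. The union of the four crossings contains an admissible Jordan curve in $(-4,4)^2$ surrounding $[-1,1]^2$. This proves Theorem 3.5, and with it Theorems 1.2 and 1.1. □

REMARK 6.3. The proof does not determine the order of $T_N$, because Proposition 4.1 is not quantitative. Heuristically, removing the loop soup lowers the critical occupation level of a barrier by a constant at each scale. This suggests that $T_N$ is of order $N^2(\log N)^2$ when $\Delta=0$. We have not proved this.
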